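\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\bt}{\mathbf t}
\newcommand{\bs}{\mathbf s}
\newcommand{\bz}{{\bar z}}
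\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}
\title[Harmonic tori through prescribed points]{Harmonic tori through prescribed points, Toda fields and extended Dynkin diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that harmonic maps of finite type from any genus one Riemann surface into a symmetric space $G/H$ take arbitrary prescribed values at any finite set of points, if and only if $G/H$ has no Riemannian factor of noncompact type. Here $G$ is any connected real semisimple Lie group with finite centre, and neither $G$ nor $H$ need be compact. In particular the periodicity conditions can be solved for all these targets, in every conformal class and in families of arbitrarily large dimension. We obtain similar results for minimal and Willmore tori, and give existence and non-existence theorems for Toda tori in $G/T$ in terms of the noncompact nodes of the extended Dynkin diagram.
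\end{abstract}
\maketitle

\section{Introduction}

Integrable systems methods have reduced the study of large classes of harmonic tori to ordinary differential equations. This began with the targets $S^2$ and $S^3$ \cite{PS,Hit,Bob} and was extended to compact symmetric spaces and flag manifolds in \cite{BFPP,BPW}. Carberry and Turner \cite{CT} removed the compactness assumption for maps into $G/T$ with a Toda frame. All of these results say that a torus, if there is one, is of \emph{finite type}. They do not say that there are any. A map of finite type closes up only if it satisfies transcendental periodicity conditions (see the survey \cite{Csurvey}). For a noncompact target it need not even be defined on the whole plane, since the Lax flows may be incomplete.

Families of tori of arbitrarily large dimension have been found one target at a time: constant mean curvature tori in $\R^3$, and hence harmonic tori in $S^2$ \cite{EKT,Jag}, minimal and constant mean curvature tori in $S^3$ \cite{Car,CS}, and minimal Lagrangian tori in $\C P^2$ \cite{CM}. In higher dimensional spheres and projective spaces there are the flat tori of \cite{Br85,JL}. We know of no earlier result of this kind for a general target, compact or not. This leaves two questions.
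\begin{enumerate}
\item \emph{Which symmetric spaces contain an abundance of harmonic tori?}
\item \emph{For which real forms do the Toda tori of \cite{CT} exist?}
\end{enumerate}

Our main result, Theorem~\ref{thm:main}, answers the first question for all symmetric spaces $G/H$ with $G$ semisimple of finite centre, in every signature. If $G/H$ has a Riemannian factor of noncompact type then the maximum principle makes each harmonic torus constant in that factor. We show that this is the only constraint on finitely many values. \emph{In the absence of such a factor, for any genus one Riemann surface $\Sigma$, any distinct $x_1,\dots,x_N\in\Sigma$ and any $y_1,\dots,y_N\in G/H$, there is a harmonic map $f:\Sigma\to G/H$ of finite type with $f(x_\nu)=y_\nu$ for all $\nu$.} It follows that these maps come in families of arbitrarily large dimension, and that no bound on the degree of polynomial Killing fields accounts for all of them. The theorem covers all symmetric spaces of compact type, the de Sitter and anti-de Sitter spaces, and groups such as $SL(n,\R)$ and $SL(n,\C)$.

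For the second question, recall from \cite{CT} that a Cartan involution acts on the extended Dynkin diagram. Each fixed node is compact or noncompact. The importance of these signs was pointed out by McIntosh \cite{McI24}, who classified them for compact $T$. In Theorem~\ref{thm:obstruction} we show that a single noncompact node rules out Toda tori, except possibly for one diagram of type $E_6$ and one of type $E_7$. If there is no noncompact node then every lattice carries families of doubly periodic Toda fields of arbitrarily large dimension (Theorem~\ref{thm:toda}). For Coxeter number $2,3,4$ or $6$ we conclude that Toda tori exist precisely when no node is noncompact. For other Coxeter numbers we do not decide whether the maps, as opposed to the fields, can be made to close. There our construction has fewer parameters than closing conditions; see \cite{McI98} for this problem in type $A$.

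We obtain the tori by opening small gaps in the spectrum of a homogeneous map. Solving periodicity conditions near a degenerate spectral curve by the inverse function theorem is the method of Ercolani, Kn\"orrer and Trubowitz \cite{EKT}, and the nondegeneracy of frequencies which it requires is familiar from the KdV equation \cite{BK}. Our frames are a form of dressing of a vacuum \cite{BP95}, written as a Riemann--Hilbert problem with an abelian phase function as in \cite{DIZ}. The description of closed maps by homomorphisms into a compact torus is that of \cite{McI01}. Two further ideas give the general result. First, we place the gaps at widely separated distances from $\lambda=1$. The frame is then close to an ordered product of elementary factors, one for each gap, and such a product can be steered anywhere in $G$ although the Maurer--Cartan form is a perturbation of a constant one. Secondly, the frequency map becomes nondegenerate once each type of gap is repeated often enough, for a reason which does not depend on the group.

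Noncompact targets arise in surface theory through Gauss maps. For example, Willmore surfaces in $S^3$ without umbilics give spacelike minimal surfaces in four-dimensional de Sitter space, which is the application pursued in \cite{CT2}. We show that spacelike minimal tori pass through any finite subset of a de Sitter space of dimension at least four, and of many other spaces (Theorem~\ref{thm:minimal}). Consequently a Willmore torus without umbilics can have any finite number of prescribed points and mean curvature spheres (Corollary~\ref{cor:willmore}).

In section~\ref{sec:vacua} we fix notation and describe the homogeneous maps from which we start. Section~\ref{sec:dynkin} contains the obstruction to Toda tori. The frames are constructed in section~\ref{sec:gap}, their frequencies are studied in section~\ref{sec:freq}, and the existence theorems are proven in section~\ref{sec:interp}.

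\section{Primitive maps and vacua}\label{sec:vacua}

Throughout, $G$ is a connected real semisimple Lie group with finite centre and Killing form $\kappa$, and a bar denotes conjugation with respect to $\g$. Let $k\ge2$, let $\tau$ be an automorphism of $G$ of order $k$ and let $H$ be an open subgroup of $G^\tau$. Put $\omega=e^{2\pi i/k}$ and write $\g_j\subset\g^\C$ for the $\omega^j$-eigenspace of $\tau$.

We call a map $\psi$ from a Riemann surface to $G/H$ \emph{primitive} if its local lifts $F$ satisfy $F^{-1}dF=\Phi\,dz+\varphi_0+\bar\Phi\,d\bz$, with $\Phi$ valued in $\g_1$ and $\varphi_0$ in $\h$, and
\[
\varphi_\lambda=\lambda\Phi\,dz+\varphi_0+\lambda^{-1}\bar\Phi\,d\bz
\]
is flat for all $\lambda\in\C^*$. For $k>2$ this is the usual notion. For $k=2$ it says exactly that $\psi$ is harmonic \cite{BP94}, \cite[\S2]{CT}.

A primitive map of $\C$ or of a torus $\C/\Lambda$ is of \emph{finite type} if it has a polynomial Killing field with leading term $\Phi$. By this we mean a map $\xi=\sum_{|j|\le d}\xi_j\lambda^j$ on $\C$ with
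\[
\xi_j\in\g_j,\qquad \xi_{-j}=\bar\xi_j,\qquad d\xi=[\xi,\varphi_\lambda],\qquad \xi_d=\Phi .
\]
The condition does not depend on the lift. As in \cite{BFPP}, $\psi$ and $\hat\xi=\Ad_F\xi$ then solve the ordinary differential equations
\begin{equation}\label{eq:lax}
d\hat\xi=[\hat\xi,(\lambda-1)\hat\xi_d\,dz+(\lambda^{-1}-1)\hat\xi_{-d}\,d\bz],\qquad
d\psi=(\hat\xi_d\,dz+\hat\xi_{-d}\,d\bz)\cdot\psi .
\end{equation}

Choose a Cartan involution $\Theta$ commuting with $\tau$, with Cartan decomposition $\g=\fk\oplus\fp$, and a $\tau$-stable maximal abelian subalgebra $\fb$ of $\fk$. Since $G$ has finite centre, $B=\exp\fb$ is a compact torus.

\begin{definition}
A \emph{vacuum} is a map $p^0:\R^2\times\C^*\to\fb^\C$ of the form
\[
p^0(x,\lambda)=\lambda z(x)A+L_0(x)+\lambda^{-1}\overline{z(x)A},
\]
where $z:\R^2\to\C$ is a linear isomorphism, $L_0:\R^2\to\fb\cap\h$ is linear, and $A\in\fb^\C\cap\g_1$ lies in no proper ideal of $\g^\C$. An \emph{open family of vacua} is a smooth family $p^0_L$, with data $z_L,A_L$, indexed by a non-empty open set $\cU\subset\Hom(\R^2,\fb)$ and such that $p^0_L(\cdot,1)=L$.
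\end{definition}

Thus $\exp p^0(x,1)$ frames a primitive map for the complex coordinate $z$. In an open family its periods can be varied freely. We shall perturb a vacuum in the following directions.

\begin{lemma}\label{lem:weights}
Given a vacuum, there is a finite set $\cE\subset\g^\C$ of weight vectors for $\fb$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item The weight $\beta_E$ of each $E\in\cE$ satisfies $\beta_E(A)\ne0$.
\item For some sign $\varepsilon_E$, the triple $(\beta_E^\vee,E,\varepsilon_E\bar E)$ is an $\mathfrak{sl}_2$-triple. Here $\beta_E^\vee\in i\fb$ is orthogonal to $\ker\beta_E$ and $\beta_E(\beta_E^\vee)=2$.
\item The vectors $X_E(c)=cE+\bar c\bar E$, for $E\in\cE$ and $c\in\C$, generate $\g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a basis $\cE$ of $[A,\g^\C]$ consisting of weight vectors, each in $\fk^\C$ or in $\fp^\C$. Weights are imaginary on $\fb$, so $\bar E$ has weight $-\beta_E$. Then $[E,\bar E]$ lies in $\fk^\C$ and commutes with $\fb$. Hence it lies in $\fb^\C$, and equals $\kappa(E,\bar E)$ times the dual of $\beta_E$. As $\kappa(E,\bar E)$ is real and non-zero, rescaling $E$ gives (b).

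Since $\g^\C=\ker\ad_A\oplus[A,\g^\C]$, the subalgebra generated by $[A,\g^\C]$ is an ideal. The complementary ideal commutes with $A$, so $A$ has no component in it. It is therefore zero, which proves (c).
\end{proof}

\section{Extended Dynkin diagrams and noncompact nodes}\label{sec:dynkin}

In this section we are in the setting of \cite{CT}. The Lie algebra $\g^\C$ is simple and $\ft\subset\g$ is a Cartan subalgebra, with simple roots $\alpha_1,\dots,\alpha_r$ and lowest root $\alpha_0$. The only linear relation among these is $\sum m_j\alpha_j=0$, where $m_0=1$ and all $m_j$ are positive integers. The Coxeter automorphism $\sigma$ has order $k=\sum m_j$, and for $\tau=\sigma$ we have $\g_0=\ft^\C$ and $\g_1=\bigoplus_{j=0}^r\g^{\alpha_j}$. We assume that $\sigma$ preserves $G$, and let $T$ be an open subgroup of $G^\sigma$ centralising $\ft$.

An element of $\g_1$ is \emph{cyclic} if all its $r+1$ components are non-zero, and a primitive map is \emph{cyclic} if $\Phi$ is cyclic somewhere. A lift with
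\begin{equation}\label{eq:toda}
F^{-1}F_z=\Omega_z+\Ad_{\exp\Omega}W,
\end{equation}
where $W$ is a constant cyclic element and $\Omega$ takes values in $i\ft$, is a \emph{Toda frame}, and $\Omega$ is an \emph{affine Toda field} with respect to $W$. A map with a Toda frame is cyclic primitive.

Let $\Theta$ preserve $\ft$. By \cite[Prop.~3.1]{CT} it commutes with $\sigma$, and $\Theta\alpha_j=-\bar\alpha_j=\alpha_{\pi(j)}$ for an automorphism $\pi$ of the extended Dynkin diagram with $\pi^2=1$. We call a node $j$ fixed by $\pi$ \emph{compact} if $\g^{\alpha_j}\subset\fk^\C$ and \emph{noncompact} if $\g^{\alpha_j}\subset\fp^\C$.

\begin{theorem}\label{thm:obstruction}
Suppose that some node is noncompact. In types $E_6$ and $E_7$ suppose also that $\pi=1$ or that some node is compact. Then there is no cyclic primitive map from a torus to $G/T$.
\end{theorem}

When $\pi=1$ the group $T$ is compact, and this also follows from Black's theorem that primitive maps project to harmonic maps into the Riemannian symmetric space of $G$ \cite{Bla,McI24}. When $\pi\ne1$ there is no such projection.

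\begin{proof}
Let $\psi$ be such a map. Passing to a finite cover of the torus, we may assume that $T$ is connected and that $G$ lies in the simply connected complex group. Each weight $\mu$ gives a line bundle $\mathcal L_\mu$ on the torus, associated to the $T$-bundle $\psi^*G$, with connection $D=d+\varphi_0$. The components $\Phi_j$ of $\Phi$ are sections of $\mathcal L_{\alpha_j}$. Flatness gives
\[
D_\bz\Phi_j=0,\qquad d\varphi_0=-\sum_jq_j\alpha_j^\sharp\,dz\wedge d\bz,\qquad q_j=\kappa(\Phi_j,\overline{\Phi_{\pi(j)}}),
\]
where $\alpha_j^\sharp$ is dual to $\alpha_j$. The product $\prod\Phi_j^{m_j}$ is a holomorphic function, so it is a non-zero constant. Thus no $\Phi_j$ has a zero and all $\mathcal L_{\alpha_j}$ have degree zero. Integrating their curvatures gives $\sum(\int q_j)\alpha_j=0$, so $\int q_j=Cm_j$ for a constant $C$. But $q_j>0$ at a noncompact node and $q_j<0$ at a compact one. Hence every fixed node is noncompact.

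Let $V$ be a non-trivial irreducible representation of $\g^\C$, with a Hermitian product invariant under $\fk+i\fp$. The adjoint of $X\in\fp^\C$ is then $\bar X$. For $v\in V$, the section $s=F^{-1}v$ satisfies
\[
D_zs=-\Phi s,\qquad D_\bz s=-\bar\Phi s .
\]
If $\pi=1$ then $D$ is unitary and $\Phi\in\fp^\C$, so $\partial_\bz\langle\Phi s,s\rangle=-|\bar\Phi s|^2-|\Phi s|^2$. Integration gives $\Phi s=0$ for every $v$, which is absurd.

So $\pi\ne1$, and $\g^\C$ is classical, since the diagrams of $G_2,F_4,E_8$ have no symmetries. As $\pi$ fixes a node, $r\ge2$. Let $V$ be the vector representation, with the usual weights $\epsilon_l$. We claim that there is a fixed node $j$, with $\alpha_j=\mu'-\mu$ for $\mu=\epsilon_{j+1}$ and $\mu'=\epsilon_j$, such that
\begin{equation}\label{eq:isolated}
\text{for $l\ne j$, neither $\mu+\alpha_l$ nor $\mu'-\alpha_l$ is a weight of $V$,}
\end{equation}
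and such that either (I) $\mu$ and $\mu'$ are imaginary on $\ft$, or (II) $\bar\mu=\mu'$. Indeed $\bar\mu=-\Theta\mu$, and the involutions with a fixed node are as follows.
\begin{itemize}
\item In type $A_r$, with indices modulo $r+1$, $\pi$ is a reflection fixing some $j$. Then $\Theta\epsilon_{j+1}=-\epsilon_j$, which is case (II).
\item In types $C_{2j}$, $j\ge1$, and $D_{2j}$, $j\ge3$, $\pi$ may exchange the two ends of the diagram and fix the middle node $j$. Again $\Theta\epsilon_{j+1}=-\epsilon_j$.
\item Otherwise the type is $B_r$, $r\ge3$, and $\Theta$ changes only the sign of $\epsilon_1$; or the type is $D_r$, $r\ge4$, and $\Theta$ changes only the sign of $\epsilon_1$, of $\epsilon_r$ or of both (for $D_4$, after renumbering the outer nodes). Then $j=2$ gives case (I).
\end{itemize}
In each case \eqref{eq:isolated} holds by inspection. It shows that the components $u,u'$ of $s$ of weights $\mu,\mu'$ satisfy the closed system
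\[
D_zu'=-\Phi_ju,\qquad D_\bz u=-\overline{\Phi_j}\,u' .
\]

In case (I), $D$ is unitary on $\mathcal L_\mu$ and $\mathcal L_{\mu'}$, and $\partial_\bz\langle\Phi_ju,u'\rangle=-|\overline{\Phi_j}u'|^2-|\Phi_ju|^2$. Hence $u=0$ for every $v$, again a contradiction.

In case (II), $V$ and its conjugate share an extremal weight. So there is an antilinear $J:V\to V$ commuting with $\g$, with $J^2=\pm1$ and $JV_\mu=V_{\mu'}$. The space $V_\mu\oplus V_{\mu'}$ is the standard module of the subalgebra $\mathfrak{sl}(2,\R)\subset\g$ of the noncompact root $\alpha_j$. This module is of real type, so $J^2=1$. The bundle $\mathcal L_{\mu'}$ is isomorphic both to $\mathcal L_\mu$, by $\Phi_j$, and to its conjugate, by $J$. Therefore $\deg\mathcal L_\mu=0$.

For $v=Jv$ we have $D_\bz u=-\overline{\Phi_j}Ju$. By the Carleman similarity principle \cite{Vek}, a solution of an equation $u_\bz=au+b\bar u$ either vanishes identically or has isolated zeros of positive index. So if $u$ vanishes at one point $x_0$, it vanishes identically. On the other hand $\sum m_l(\mu,\alpha_l)=0$ and $(\mu,\alpha_j)<0$, so some $\mu-\alpha_l$ is a weight. It differs from $\mu$ and $\mu'$, hence so does its conjugate. Choose $v$ with $s(x_0)=y+Jy$, where $y\in V_{\mu-\alpha_l}$. Then $u(x_0)=0$, whilst $-D_zu(x_0)$ is the sum of $\Phi_ly$ and a term antilinear in $y$. This is non-zero for some $y$, a contradiction.
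\end{proof}

\section{Gap frame}\label{sec:gap}

We return to a general $\tau$. In this section we work in $G^\C=\operatorname{Int}\g^\C$ and write $e^X$ for $\exp\ad_X$. We use the spectral coordinate $t$ given by $\lambda=e^{it}$.

A \emph{gap} is a triple $(E,t_0,c)\in\cE\times\R\times\C$. Write $u=t-t_0$ and $s=\varepsilon_E|c|^2$. Outside the disc $\Delta=\{|u|\le|s|^{1/2}\}$ define
\[
R=u\sqrt{1-s/u^2},\qquad
P_c=\exp\Bigl(-\frac12\sum_{n\ge0}\frac{s^n}{(2n+1)u^{2n+1}}\,X_E(c)\Bigr).
\]
Note that $P_c$ is real for real $t$, equals $1$ at $t=\infty$, and is unchanged when $u$ and $c$ are multiplied by the same positive number. In the two-dimensional representation of the $\mathfrak{sl}_2$-triple, $X_E(c)$ has square $s$ and anticommutes with $\beta_E^\vee$. There $P_c^{-2}=(u+X_E(c))/R$, and we obtain
\begin{equation}\label{eq:P}
R\,\Ad_{P_c^{-1}}\beta_E^\vee=u\beta_E^\vee-cE+\bar c\bar E,\qquad
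e^{i\phi\beta_E^\vee/2}P_c=P_{e^{i\phi}c}\,e^{i\phi\beta_E^\vee/2}\quad(\phi\in\R).
\end{equation}
We say that a holomorphic $G^\C$-valued function $\Psi$, defined just outside $\Delta$, \emph{has the gap} $(E,t_0,c)$ if $P_c^{-1}\Psi$ extends holomorphically over $\Delta$ with values in $G^\C$.

Now fix $E_1,\dots,E_m\in\cE$, with repetitions allowed, and abbreviate $\beta_{E_j}$ to $\beta_j$ and so on. Let $\cP$ be the set of $(\bt,\bs)\in\R^m\times\R^m$ with $0<t_1<\dots<t_m$ for which the discs $\Delta_j=\{|t-t_j|\le|s_j|^{1/2}\}$ are disjoint and lie in $\{0<|t|<\pi/2k\}$. It is open, and it is connected since we may shrink $\bs$ to zero. Let $\cD$ be the complement in the $\lambda$-sphere of these discs and their rotations by powers of $\omega$. It contains $0$, $1$ and $\infty$.

We use the following standard fact about Riemann--Hilbert problems.

\begin{lemma}\label{lem:RH}
Let $D_l\subset\C$ be finitely many disjoint closed Jordan domains with smooth boundaries. Given $C^{1/2}$ maps $\gamma_l:\partial D_l\to G^\C$, seek holomorphic $G^\C$-valued maps $\Psi_l$ on $D_l$ and $\Psi$ on the rest of the sphere, $C^{1/2}$ up to the boundary, with $\Psi=\gamma_l\Psi_l$ on $\partial D_l$. A solution is unique up to a constant right factor. The set of solvable data is open, and the solution with $\Psi(\infty)=1$ depends smoothly on the data.
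\end{lemma}

\begin{proof}
For two solutions, $\Psi^{-1}\tilde\Psi$ extends holomorphically to the sphere. Given one solution, consider the map $(X,X_l)\mapsto(\Psi e^Xe^{-X_l}\Psi_l^{-1})_l$, where $X,X_l$ are holomorphic and $\g^\C$-valued and $X(\infty)=0$. Its derivative at $0$ is an isomorphism by the Plemelj formulae, so the inverse function theorem applies.
\end{proof}

\begin{proposition}\label{prop:scales}
Let $a_1,\dots,a_m\in[0,\frac1{10}]$, and for $\theta\in(\R/2\pi\Z)^m$ put
\begin{equation}\label{eq:Pi}
\Pi(\theta)=\exp X_1(a_1e^{i\theta_1})\cdots\exp X_m(a_me^{i\theta_m})\in G .
\end{equation}
For every $\eta>0$ there is a non-empty open set $\cP'\subset\cP$, on which all $\varepsilon_js_j>0$, with the following property. For each $(\bt,\bs)\in\cP'$ there are holomorphic maps $\Psi_\theta:\cD\to G^\C$, smooth in $\theta$, such that
\begin{enumerate}[\upshape(a)]
\item $\Psi_\theta$ has the gaps $(E_j,t_j,|s_j|^{1/2}e^{i\theta_j})$;
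\item $\Psi_\theta(\omega\lambda)=\tau\Psi_\theta(\lambda)$ and $\overline{\Psi_\theta(1/\bar\lambda)}=\Psi_\theta(\lambda)$;
\item $\Psi_\theta(\infty)=e^{Y(\theta)}$ for a smooth map $Y$ into $i\h$ with $|Y|<\eta$;
\item $\Psi_\theta|_{\lambda=1}=\Ad_{\Pi'(\theta)}$ for a smooth map $\Pi'$ into $G$ which is uniformly $\eta$-close to $\Pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first work on the $t$-sphere. We claim that for each $l\le m$ there are $0<t_1<\dots<t_l$ and $r_1,\dots,r_l\ge0$, giving disjoint discs $|t-t_j|\le r_j$ which avoid $0$, and a continuous family $Q_\theta$ of holomorphic maps on the complement of these discs, as follows. The map $Q_\theta$ has the gaps $(E_j,t_j,r_je^{i\theta_j})$ for $j\le l$, it equals $1$ at $\infty$, and $Q_\theta(0)$ is as close as we please, uniformly in $\theta$, to the image in $G^\C$ of the product of the first $l$ factors of \eqref{eq:Pi}.

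For $l=0$ take $Q=1$. Suppose $Q_\theta$ has been found for $l-1$. Let $P$ belong to the gap $(E_l,1,re^{i\theta_l})$, with $r=\tanh2a_l$ if $\varepsilon_l=1$ and $r=\tan2a_l$ if $\varepsilon_l=-1$. Then $r<\frac14$, and $P(0)$ is the $l$th factor. Consider the data $Q_\theta(t/\delta)$ on $|t|=\frac14$ and $P$ on $|t-1|=\frac12$. As $\delta\to0$ they converge, uniformly in $\theta$, to the data $(1,P)$, which have the solution $\Psi=\Psi_1=P$, $\Psi_2=1$. By Lemma~\ref{lem:RH} there is a solution for all $\theta$ when $\delta$ is small. We extend it into the two circles as $Q_\theta(t/\delta)\Psi_1$ and $P\Psi_2$. It has the old gaps, scaled by $\delta$, together with the new one. Its value at $0$ is $Q_\theta(0)\Psi_1(0)$, which tends to $Q_\theta(0)P(0)$. This proves the claim.

Now take $l=m$ and pass to the $\lambda$-sphere. On the $k$ curves $\lambda=\omega^ne^{it}$, $|t|=\pi/2k$, prescribe the data $\tau^nQ_\theta(t/\delta)$. These tend to $1$ as $\delta\to0$. So for small $\delta$ we obtain in the same way a map $\Psi$ with $\Psi(\infty)=1$ which has the rescaled gaps, is close to $1$ at $\lambda=0$, and is close to $Q_\theta(0)$ at $\lambda=1$. Fix such a $\delta$.

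This $\Psi$ also solves the problem whose contours are circles closely surrounding the $\Delta_j$ and their rotations, with data $\tau^nP_{c_j}$. By Lemma~\ref{lem:RH} and compactness of the torus of phases, that problem is solvable for all nearby $t_j$ and $|c_j|$ and for all $\theta$, with nearby solutions smooth in $\theta$. Requiring all $c_j\ne0$ defines $\cP'$.

Uniqueness gives $\Psi(\omega\lambda)=\tau\Psi(\lambda)$ and $\overline{\Psi(1/\bar\lambda)}=\Psi(\lambda)C$ for a constant $C$. Evaluating at $0$ and $\infty$ gives $C=\Psi(0)^{-1}=\overline{\Psi(0)}$. Hence $C=e^{2Y}$ for a small $Y$ with $\tau Y=Y$ and $\bar Y=-Y$. Then $\Psi_\theta=\Psi e^Y$ satisfies (a), (b) and (c). Its value at $\lambda=1$ is real and close to $\Ad_{\Pi(\theta)}$, so it has a unique lift to $G$ close to $\Pi(\theta)$. This gives (d).
\end{proof}

The phases $\theta_j$ will move linearly, at speeds determined by the following abelian problem. Put
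\[
Z_E(u)=\frac12\sum_{n=0}^{k-1}\cot\Bigl(\frac u2-\frac{\pi n}k\Bigr)\,\tau^n\beta_E^\vee .
\]
Then $Z_E(u+2\pi/k)=\tau Z_E(u)$, the pole at $0$ has residue $\beta_E^\vee$, and the limits at $\pm i\infty$ are opposite.

\begin{lemma}\label{lem:p}
Let $p^0$ be a vacuum and $(\bt,\bs)\in\cP$. For each $x\in\R^2$ there is a unique holomorphic map $p(x,\cdot):\cD\setminus\{0,\infty\}\to\fb^\C$ such that
\begin{enumerate}[\upshape(a)]
\item $p(x,\omega\lambda)=\tau p(x,\lambda)$;
\item $p-p^0$ is holomorphic at $0$ and $\infty$, with opposite values there;
\item around each $\Delta_j$ we have
\begin{equation}\label{eq:local}
p=\tfrac12(i\phi_j+R_jh_j)\beta_j^\vee+b_j,
\end{equation}
where $\phi_j=\phi_j(x)$ is independent of $t$, the maps $h_j$ and $b_j$ are holomorphic on a neighbourhood of $\Delta_j$, and $\beta_j(b_j)=0$.
\end{enumerate}
Both $p$ and $\phi_j$ are linear in $p^0(x,\cdot)$ and real analytic in $(\bt,\bs)$. Moreover $\phi_j$ is real and $\overline{p(x,1/\bar\lambda)}=p(x,\lambda)$.
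\end{lemma}

\begin{proof}
Suppose first that $p^0$ is replaced by $0$. The function $R_j$ continues to the complement of the segment $I_j$ joining $t_j\pm\sqrt{s_j}$ and changes sign across it. So $p$ continues to the complement of these segments and their rotations. Give $\fb^\C$ the Hermitian product $-\kappa(X,\bar Y)$. By Stokes' theorem the Dirichlet integral of $p$ is a multiple of $\sum_j\oint\langle dp,p\rangle$, the integrals being taken along the two banks of $I_j$. As $b_j\perp\beta_j^\vee$, the integrand consists of terms even in $R_j$, which cancel, and a constant multiple of $d(R_jh_j)$, which is exact. Thus $p$ is constant, and it vanishes by (b). This proves uniqueness.

For existence, take circles $\Gamma_j$ centred at $t_j$ closely surrounding the $\Delta_j$. For a function $f$ on $\Gamma_j$, write $f^+$ and $f^-$ for the sums of the non-negative and the negative powers of $u=t-t_j$ in its Laurent series. Since $1/R_j$ contains only negative powers, $f$ has the form $\mathrm{const}+R_jh$ with $h=h^+$ if and only if
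\begin{equation}\label{eq:toeplitz}
f^-=\bigl(R_j\,(f^+/R_j)^+\bigr)^- ,
\end{equation}
and then $h=(f^+/R_j)^+$. For the sufficiency, note that with this $h$ the function $f-R_jh=f^-+R_j(f^+/R_j)^-$ contains no positive powers, and by \eqref{eq:toeplitz} no negative ones. Now try
\[
p=p^0+\sum_j\frac1{4\pi i}\oint_{\Gamma_j}Z_j(t-t')f_j(t')\,dt',\qquad f_j=f_j^-\in L^2(\Gamma_j).
\]
Then (a) and (b) hold, and $p-\frac12f_j\beta_j^\vee$ extends holomorphically inside $\Gamma_j$. Thus $(\beta_jp)^-=f_j$, whilst $(\beta_j(p-p^0))^+$ is obtained from $f_1,\dots,f_m$ by an integral operator with smooth kernel. So \eqref{eq:toeplitz} for $f=\beta_jp$, $j=1,\dots,m$, is a linear system whose operator is the identity plus a compact one. This operator is injective by the first paragraph, hence invertible. It depends analytically on $(\bt,\bs)$, also where some $s_j$ vanish. Finally, $\overline{p(x,1/\bar\lambda)}$ is a solution with constants $\bar\phi_j$, so uniqueness gives the reality statements.
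\end{proof}

Write $\phi=(\phi_1,\dots,\phi_m):\R^2\to\R^m$.

\begin{proposition}\label{prop:frame}
For any vacuum, any $(\bt,\bs)\in\cP'$ and any $\theta$, the map
\begin{equation}\label{eq:frame}
F_\theta(x)=\exp p(x,1)\;\Pi'(\theta-\phi(x))
\end{equation}
frames a primitive map $\R^2\to G/H$ of finite type for the coordinate $z$. It has $\Phi=\Ad_{\exp\Omega}A$, where $\Omega(x)=-Y(\theta-\phi(x))$.
\end{proposition}

\begin{proof}
Let $\mathcal F(x,\lambda)=e^{p(x,\lambda)}\Psi(x,\lambda)$, where $\Psi(x,\cdot)=\Psi_{\theta-\phi(x)}$, and let $c_j=|s_j|^{1/2}e^{i\theta_j}$. Around $\Delta_j$ the vector $b_j$ commutes with $E_j$ and $\bar E_j$. Omitting the index $j$, we get from \eqref{eq:P} and \eqref{eq:local}
\[
e^pP_{e^{-i\phi}c}=P_c\,\exp\bigl(\tfrac12h(u\beta^\vee-cE+\bar c\bar E)+b\bigr)\,e^{i\phi\beta^\vee/2}.
\]
So $\mathcal F$ has the gaps $(E_j,t_j,c_j)$, and these do not depend on $x$. Therefore
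\[
\varphi_\lambda=\mathcal F^{-1}d\mathcal F=\Ad_{\Psi^{-1}}dp+\Psi^{-1}d\Psi,
\]
where $d$ acts on $x$, extends holomorphically over each $\Delta_j$, and by symmetry to all of $\C^*$. At $\infty$ it has a simple pole with coefficient $\Ad_{\exp\Omega}A\,dz$. It is flat, and it inherits the two symmetries of $\Psi$ and $p$. Hence it has the form required of a primitive map. At $\lambda=1$ it equals $F_\theta^{-1}dF_\theta$.

Let $q=\prod_j\bigl(2\cos k(t-t_j)-2\cos k\sqrt{s_j}\bigr)$. This is a real Laurent polynomial in $\lambda^k$, and each $q/R_j^2$ is holomorphic in $t$. Choose $x_0$ with $iz(x_0)=e^{ik\sum t_j}$ and put
\[
\zeta=q\,\partial_tp(x_0,\cdot),\qquad \xi=\Ad_{\mathcal F^{-1}}\zeta=\Ad_{\Psi^{-1}}\zeta .
\]
Then $d\xi=[\xi,\varphi_\lambda]$. Around $\Delta_j$, $\zeta$ is the sum of a holomorphic multiple of $R_j\beta_j^\vee$ and a holomorphic map into $\ker\beta_j$. So $\xi$ extends over $\Delta_j$ by \eqref{eq:P}. Hence $\xi$ is a Laurent polynomial with the required symmetries, and its leading term is $\lambda^{km+1}\Phi$.
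\end{proof}

\section{Frequencies and periodicity}\label{sec:freq}

Let $\TT=\R^2/\Z^2$ and $\mathbb B=B\times(\R/2\pi\Z)^m$. The group $\Hom(\TT,\mathbb B)$ is a lattice in $\Hom(\R^2,\fb\oplus\R^m)$. By \eqref{eq:frame}, $F_\theta$ descends to $\TT$ for every $\theta$ as soon as $(p(\cdot,1),\phi)$ lies in this lattice. For an open family of vacua we therefore consider the \emph{frequency map}
\[
\Fr:\cU\times\cP\to\Hom(\R^2,\fb\oplus\R^m),\qquad(L,\bt,\bs)\mapsto(p(\cdot,1),\phi).
\]
Its domain and target have the same dimension.

\begin{proposition}\label{prop:twist}
Let $\cE$ be chosen for the vacuum $p^0$, and suppose that each element of $\cE$ occurs exactly $n$ times among $E_1,\dots,E_m$, in any order. If $n$ is large enough then the following hold for a dense set of $(\bt,\bs)\in\cP$.
\begin{enumerate}[\upshape(a)]
\item If $p^0=p^0_{L^*}$ is a member of a given open family, then $\Fr$ is a local diffeomorphism at $(L^*,\bt,\bs)$.
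\item For $p^0$ held fixed, the map $(\bt,\bs)\mapsto\phi$ is a local diffeomorphism at $(\bt,\bs)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (a). The Jacobian determinant is real analytic on the connected set $\cP$, so it suffices to show that it is non-zero at some point $(\bt,0)$.

For real $t$ define the linear form $w_E(t)=-i\beta_E(p^0(\cdot,e^{it}))$ on $\R^2$. Up to a term independent of $t$ it equals $2\operatorname{Im}(e^{it}\beta_E(A)z)$. As $\beta_E(A)\ne0$, the product $w_E'\wedge w_E''$ is a non-zero constant. Write $w_j'$ and $w_j''$ for the values at $t_j$ with $E=E_j$.

At $\bs=0$ we have
\[
p=p^0,\qquad R_j=u,\qquad\phi_j=w_{E_j}(t_j),\qquad h_j=iw_j'+\tfrac i2w_j''u+O(u^2).
\]
In particular $\partial\phi_l/\partial t_j=\delta_{lj}w_j'$. Let a dot denote $\partial/\partial s_j$ at $\bs=0$. Since $\dot R_j=-1/2u$, differentiating \eqref{eq:local} gives
\[
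\beta_j(\dot p)=-\frac{iw_j'}{2u}+i\bigl(\dot\phi_j-\tfrac14w_j''\bigr)+O(u)
\]
at $t_j$. For $l\ne j$, $\dot p$ is holomorphic at $t_l$ with $\beta_l(\dot p)=i\dot\phi_l$ there. By Lemma~\ref{lem:p}(a),(b), $\dot p$ is determined by its pole, so $\dot p=-\frac i4w_j'Z_j(t-t_j)$. Hence
\begin{equation}\label{eq:dots}
\dot\phi_l=-\tfrac14\beta_l(Z_j(t_l-t_j))\,w_j'\quad(l\ne j),\qquad
\dot\phi_j\equiv\tfrac14w_j''\mod\R w_j' .
\end{equation}
Also $\dot p(\cdot,1)=-\ell_{E_j}(t_j)$, where $\ell_E(t)=\frac i4w_E'(t)Z_E(-t)$.

Let $(\hat L,\hat\bt,\hat\bs)$ lie in the kernel of the derivative of $\Fr$. The first component of $\Fr$ gives $\hat L=\sum_j\hat s_j\ell_{E_j}(t_j)$. Substitute this into the variation of $\phi_l$, eliminate $\hat t_l$ by taking the wedge product with $w_l'$, and divide by $\frac14w_l'\wedge w_l''$. The result is a linear system $\mathsf M\hat\bs=0$, and it is enough to show that $\mathsf M$ is invertible for some $\bt$. Write $\partial_Lw_E(t)$ for the derivative with respect to $L$ at $L^*$, and define
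\[
C_{EE'}(t,t')=\frac{w_E'(t)\wedge\bigl(4\,\partial_Lw_E(t)[\ell_{E'}(t')]-\beta_E(Z_{E'}(t-t'))\,w_{E'}'(t')\bigr)}{w_E'\wedge w_E''}.
\]
This is a rational function of $e^{it}$ and $e^{it'}$, and $\mathsf M_{lj}=C_{E_lE_j}(t_l,t_j)$ for $l\ne j$. As $t'\to t$,
\[
\beta_E(Z_E(t-t'))\sim\frac2{t-t'},\qquad w_E'(t)\wedge w_E'(t')\sim(t'-t)\,w_E'\wedge w_E''.
\]
So $C_{EE}$ is regular at $t'=t\in(0,\pi/2k)$, where its second term contributes $2$. By \eqref{eq:dots} the corresponding contribution to $\mathsf M_{jj}$ is $1$. Therefore
\[
\mathsf M_{lj}=C_{E_lE_j}(t_l,t_j)-\delta_{lj}\qquad\text{for all }l,j .
\]

Fix distinct numbers $t_E\in(0,\pi/2k)$, one for each $E\in\cE$. The matrix $\mathsf C=(C_{EE'}(t_E,t_{E'}))$ does not depend on $n$. The rational function $\det\mathsf M$ is regular at the point $t_j=t_{E_j}$. There, after reordering, $\mathsf M=\mathsf C\otimes\mathsf J-I$, where $\mathsf J$ is the $n\times n$ matrix of ones. So $\det\mathsf M=\pm\det(I-n\mathsf C)$ at this point, and this is non-zero for all large $n$. Thus $\det\mathsf M$ is not identically zero, and so cannot vanish on the whole real open set $0<t_1<\dots<t_m<\pi/2k$.

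The proof of (b) is the same, with $\hat L$ and $\ell_E$ replaced by $0$.
\end{proof}

We shall need lattice points with approximately prescribed values at given points.

\begin{lemma}\label{lem:bohr}
Let $x_1,\dots,x_N\in\TT$ and $\gamma^*\in\Hom(\TT,\mathbb B)$. Every non-empty open cone in $\Hom(\R^2,\fb\oplus\R^m)$ contains elements $\gamma\in\Hom(\TT,\mathbb B)$ with each $\gamma(x_\nu)$ arbitrarily close to $\gamma^*(x_\nu)$.
\end{lemma}

\begin{proof}
Let $e:\Hom(\TT,\mathbb B)\to\mathbb B^N$ be evaluation and let $O$ be a neighbourhood of $e(\gamma^*)$. The closure of the image of $e$ is a compact group, so it is covered by finitely many translates of $O$ by elements of the image. Hence finitely many translates of $e^{-1}(O)$ cover the lattice. It follows that $e^{-1}(O)$ meets every sufficiently large ball, and so meets the cone.
\end{proof}

\section{Interpolation result}\label{sec:interp}

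Periodicity uses up the parameters $L,\bt,\bs$, so the interpolation must be achieved with the phases alone. We first do this for the model product \eqref{eq:Pi}.

\begin{lemma}\label{lem:words}
Let $x_1,\dots,x_N\in\TT$ be distinct and let $g\in G^N$. There are $m$, vectors $E_j\in\cE$, numbers $a_j\in[0,\frac1{10}]$ and $\phi^*\in\Hom(\TT,(\R/2\pi\Z)^m)$ such that
\begin{equation}\label{eq:model}
\theta\mapsto\bigl(\Pi(\theta-\phi^*(x_\nu))\bigr)_{\nu=1}^N\in G^N
\end{equation}
takes the value $g$ at a point where it is a submersion. For every large $n$ we may arrange that each element of $\cE$ occurs exactly $n$ times.
\end{lemma}

\begin{proof}
The characters $\chi$ of $\TT$, restricted to the $x_\nu$, span $\C^N$. By Lemma~\ref{lem:weights}(c), the vectors
\begin{equation}\label{eq:gens}
\bigl(X_E(c\chi(x_\nu))\bigr)_{\nu=1}^N,\qquad E\in\cE,\ c\in\C,
\end{equation}
therefore generate $\g^N$. Call a map \eqref{eq:model}, together with a base point $\theta^*$, a \emph{word}. Its \emph{value} is the image of $\theta^*$. Words can be concatenated, and adding $\pi$ to a phase inverts the corresponding factor. So the values form a subgroup of $G^N$. It contains the one-parameter groups of the vectors \eqref{eq:gens}, and hence is all of $G^N$.

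For a word $\mathsf w$ with value $g'$, let $V_{\mathsf w}\subset\g^N$ be the image of its derivative at $\theta^*$, translated on the right by $g'^{-1}$. Then $V_{\mathsf w\mathsf w'}=V_{\mathsf w}+\Ad_{g'}V_{\mathsf w'}$. Among words of value $1$ choose $\mathsf w$ so that $V=V_{\mathsf w}$ has the largest dimension. Let $\mathsf w'$ be any word, of value $g'$, and let $\mathsf w''$ have value $g'^{-1}$. Comparison with $\mathsf w\mathsf w'\mathsf w\mathsf w''$ shows that $V$ contains $V_{\mathsf w'}$ and $\Ad_{g'}V$. In particular $V$ is an ideal. Taking for $\mathsf w'$ a single factor, dividing its derivative by $a$ and letting $a\to0$, we see that $V$ contains the vectors \eqref{eq:gens}. So $V=\g^N$.

Now follow $\mathsf w$ by a word of value $g$. Appending factors with $a_j=0$ adjusts the multiplicities.
\end{proof}

\begin{theorem}\label{thm:general}
Let $x_1,\dots,x_N\in\TT$ be distinct, let $g\in G^N$ and let $\eta>0$.
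\begin{enumerate}[\upshape(a)]
\item Given an open family of vacua, there are $L\in\cU$, $\rho>0$ and a smooth family of maps $F_\theta:\TT\to G$ such that the tuples $(F_\theta(x_\nu))_\nu$ cover a neighbourhood of $g$. Each $F_\theta$ frames a primitive map of finite type for the coordinate $z_L$, with $\Phi=\rho\Ad_{\exp\Omega}A_L$, where $\Omega:\TT\to i\h$ and $|\Omega|<\eta$.
\item Given a single vacuum, there are $\rho>0$ and a smooth family of frames $F_\theta:\R^2\to G$ of primitive maps for the coordinate $z$, with $\Phi=\rho\Ad_{\exp\Omega}A$ and $\Omega:\TT\to i\h$. For fixed representatives $x_\nu\in\R^2$, the tuples $(F_\theta(x_\nu))_\nu$ cover a non-empty open subset of $G^N$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Fix $L^*\in\cU$ and a set $\cE$ for $p^0_{L^*}$. Apply Lemma~\ref{lem:words}, with $n$ so large that Proposition~\ref{prop:twist} holds. The map \eqref{eq:model} has a local section near $g$. By Brouwer's fixed point theorem, every continuous map uniformly close to \eqref{eq:model} therefore covers a neighbourhood of $g$.

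After decreasing $\eta$, take $\cP'$ from Proposition~\ref{prop:scales}. By Proposition~\ref{prop:twist} the set $\Fr(\cU\times\cP')$ has interior points. Replacing $p^0_L$ by the vacuum $\rho p^0_L$, with the same $z_L$, multiplies $p$ and $\phi$ by $\rho$. The frequencies obtained for all $\rho>0$ thus contain an open cone. By Lemma~\ref{lem:bohr} we can choose $\rho$, $L$ and $(\bt,\bs)\in\cP'$ so that, for the vacuum $\rho p^0_L$, the pair $(p(\cdot,1),\phi)$ lies in $\Hom(\TT,\mathbb B)$, with $\exp p(x_\nu,1)$ close to $1$ and $\phi(x_\nu)$ close to $\phi^*(x_\nu)$ for each $\nu$.

The frames \eqref{eq:frame} then descend to $\TT$. As $\Pi'$ is $\eta$-close to $\Pi$ throughout $\cP'$, the map $\theta\mapsto(F_\theta(x_\nu))_\nu$ is uniformly close to \eqref{eq:model}. Hence it covers a neighbourhood of $g$. Proposition~\ref{prop:frame} gives the remaining assertions.

(b) Argue in the same way with $\phi$ alone, using Proposition~\ref{prop:twist}(b) and omitting the factor $B$ from Lemma~\ref{lem:bohr}. The factors $\exp p(x_\nu,1)$ are no longer controlled, but they do not depend on $\theta$.
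\end{proof}

Now let $k=2$, write $\g=\h\oplus\fm$ for the eigenspaces of $\tau$, and assume without loss of generality that $\h$ contains no non-zero ideal of $\g$. A \emph{Riemannian factor of noncompact type} is a non-zero $\tau$-stable ideal of $\g$ on which $\tau$ is a Cartan involution.

\begin{theorem}\label{thm:main}
Let $G/H$ be a symmetric space, with $G$ connected, semisimple and of finite centre. The following are equivalent.
\begin{enumerate}[\upshape(1)]
\item $G/H$ has no Riemannian factor of noncompact type.
\item Any two points of $G/H$ lie in the image of a harmonic map from a torus.
\item For every genus one Riemann surface $\Sigma$, all distinct $x_1,\dots,x_N\in\Sigma$ and all $y_1,\dots,y_N\in G/H$, there is a harmonic map $f:\Sigma\to G/H$ of finite type with $f(x_\nu)=y_\nu$.
\end{enumerate}
When they hold, the harmonic maps of finite type on each $\Sigma$ come in smooth families of arbitrarily large dimension, and the least degree of a polynomial Killing field with leading term $\Phi$ is unbounded among them.
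\end{theorem}

\begin{proof}
Clearly (3) implies (2). A Riemannian factor of noncompact type gives an equivariant surjection from $G/H$ to a Cartan--Hadamard manifold, which takes harmonic maps to harmonic maps. A harmonic map of a torus into such a manifold is constant. So (2) implies (1).

Assume (1), and let $\g'=\h'\oplus\fm'$ be a minimal $\tau$-stable ideal. It is $\Theta$-stable and $\h'=[\fm',\fm']$. If $\fk\cap\fm'=0$ then $\fm'\subset\fp$ and $\h'\subset\fk$, contradicting (1). So there is $A_0\in\fk\cap\fm$ with a non-zero component in every such ideal. The ideal of $\g^\C$ generated by $A_0$ is real and $\tau$-stable, and hence is $\g^\C$.

Choose a maximal abelian subspace $\fb_-$ of $\fk\cap\fm$ containing $A_0$, and a maximal abelian subalgebra $\fb$ of $\fk$ containing $\fb_-$. For $X\in\fb$ the vector $X-\tau X$ commutes with $\fb_-$ and so belongs to it. Thus $\fb$ is $\tau$-stable.

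Identify $\Sigma$ with $\TT$, with a linear complex coordinate $z$. Every $L\in\Hom(\R^2,\fb)$ is uniquely of the form $zA_L+L_0+\overline{zA_L}$, with $A_L\in\fb_-^\C$ and $L_0$ valued in $\fb\cap\h$. The set $\cU$ on which $A_L$ lies in no proper ideal is open, and it is non-empty since we may take $A_L=A_0$. This is an open family of vacua with $z_L=z$, and Theorem~\ref{thm:general}(a) gives (3).

By Sard's theorem the map $\theta\mapsto(F_\theta(x_\nu)H)_\nu$ is a submersion somewhere. This gives a family of distinct maps of dimension $N\dim G/H$. Finally, a map with a polynomial Killing field of degree $d$ is determined by an initial value for \eqref{eq:lax}. For bounded $d$, the tuples $(f(x_\nu))_\nu$ therefore lie in the images of finitely many smooth maps whose domains have dimension bounded independently of $N$. For large $N$ these images have measure zero, so by (3) the degree is unbounded.
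\end{proof}

Taking $G/H=(G'\times G')/G'$, we see that (3) holds for every connected semisimple group $G'$ with finite centre.

We next ask that the maps be conformal. We give $G/H$ the metric $-\kappa$, and we write $S^{a,b}$ for the quadric $\langle v,v\rangle=1$ in $\R^{a+1,b}$, where the form has $a+1$ positive and $b$ negative squares. Thus $S^{a,0}$ is a sphere and $S^{a,1}$ is de Sitter space.

\begin{theorem}\label{thm:minimal}
Let $M$ be either a symmetric space satisfying Theorem~\ref{thm:main}{\upshape(1)} for which $\fk\cap\fm$ contains a two-dimensional abelian subspace, or $S^{a,b}$ with $a\ge3$. For distinct $x_1,\dots,x_N\in\TT$ and any $y_1,\dots,y_N\in M$ there is a spacelike minimal immersion $f:\TT\to M$ with $f(x_\nu)=y_\nu$. Its conformal class may be taken in any non-empty open subset of the moduli space of tori.
\end{theorem}

\begin{proof}
In the first case keep the notation of the last proof. We have $\dim\fb_-\ge2$, since all maximal abelian subspaces of $\fk\cap\fm$ have the same dimension. Write $L_-$ for the $\fb_-$-component of $L$. Choose $L$ so that $L_-$ is injective, has $A_0$ in its image, and induces a conformal class in the given open set. For all nearby $L$ choose smoothly an isometry $z_L$ from $(\R^2,-L_-^*\kappa)$ to $\C$, and write $L_-=z_LA_L+\overline{z_LA_L}$. Then $\kappa(A_L,A_L)=0$ and $\kappa(A_L,\bar A_L)=-\frac12$.

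Ideals of $\g^\C$ are stable under conjugation with respect to $\fk+i\fp$, so an ideal containing $A_L$ contains the image of $L_-$. Hence we have an open family of vacua. The maps of Theorem~\ref{thm:general}(a) satisfy $\kappa(\Phi,\Phi)=0$, and $\kappa(\Phi,\bar\Phi)<0$ if $\eta$ is small. They are therefore conformal, spacelike and harmonic.

In the second case let $G=SO_0(a+1,b)$. Let $S$ permute the positive basis vectors cyclically, $e_1\mapsto e_2\mapsto e_3\mapsto e_4\mapsto e_1$, and act as $-1$ on their orthogonal complement. Let $\tau$ be conjugation by $S$, so that $k=4$. Let $\fb$ be spanned by $e_1\wedge e_3$, $e_2\wedge e_4$ and a maximal abelian subalgebra of $\mathfrak{so}(a-3)\oplus\mathfrak{so}(b)$. With $A=e_1\wedge e_3-i\,e_2\wedge e_4\in\g_1$ we have
\begin{equation}\label{eq:plane}
\fb^\C=(\fb^\C\cap\g_0)\oplus\C A\oplus\C\bar A .
\end{equation}
An ideal containing $A$ contains $e_1\wedge e_3$ and so is not proper. By \eqref{eq:plane} every $L$ is uniquely of the form $z_LA+L_0+\overline{z_LA}$. Those $L$ for which $z_L$ is invertible, with conformal class in the given open set, form an open family of vacua.

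Let $V_j$ be the $i^j$-eigenspace of $S$, so that $\g_jV_l\subset V_{j+l}$. The line $V_0$ is spanned by a real unit vector $v$, which is killed by $\g_0$. The line $V_1$ is null, with $\langle y,\bar y\rangle>0$ for non-zero $y\in V_1$. Take $F$ from Theorem~\ref{thm:general}(a) with $F(x_\nu)v=y_\nu$, and put $f=Fv$. As $A$ is invertible on the span of $e_1,\dots,e_4$, the vector $f_z=F\Phi v$ is a non-zero element of $FV_1$. So $f$ is a conformal spacelike immersion. Moreover $f_{z\bz}$ lies in $F(V_0\oplus V_1)$ and is real. It is therefore a multiple of $f$, and $f$ is minimal.
\end{proof}

The bound $a\ge3$ is sharp. The radial projection $S^{a,b}\to S^a$ has negative definite fibres, so it restricts to an immersion on any spacelike surface, and a torus does not immerse in $S^2$.

\begin{corollary}\label{cor:willmore}
Given finitely many oriented round spheres in $S^3$ and a point on each, there is an immersed Willmore torus without umbilics which passes through these points and has the given spheres as its mean curvature spheres there.
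\end{corollary}

\begin{proof}
Take $(a,b)=(3,1)$ in the last proof. Then $V_2$ is the complexification of a Lorentz plane. Let $\mathbf n_0\in V_2$ be a real null vector, and note that its line is preserved by $\g_0$. Oriented spheres are unit vectors and their points are the null lines orthogonal to them. The group $G$ acts transitively on such pairs, so we may prescribe $f=Fv$ and the line of $\mathbf n=F\mathbf n_0$ at each $x_\nu$.

Modulo $\mathbf n$ we have $\mathbf n_z=F\Phi\mathbf n_0$, a non-zero element of $FV_3$. So $[\mathbf n]$ is a conformal immersion into $S^3$. Also $\langle f,\mathbf n\rangle=\langle f,\mathbf n_z\rangle=0$ and $\langle f,\mathbf n_{z\bz}\rangle=-\langle f_\bz,\mathbf n_z\rangle=0$, so $f$ is its conformal Gauss map. By \cite{Br84}, a surface is Willmore when its conformal Gauss map is harmonic, and its umbilics are the points where this map fails to immerse.
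\end{proof}

Finally we return to the setting of section~\ref{sec:dynkin}.

\begin{theorem}\label{thm:toda}
Suppose that no node of the extended Dynkin diagram is noncompact.
\begin{enumerate}[\upshape(a)]
\item For every lattice $\Lambda\subset\C$ and every $n$ there are a cyclic element $W$ and a smooth $n$-parameter family of distinct $\Lambda$-periodic affine Toda fields with respect to $W$.
\item If $k\in\{2,3,4,6\}$, then there is a map from a torus to $G/T$ with a Toda frame.
\item If $\fk$ has rank at most two, then every finite subset of $G/T$ lies on such a torus.
\end{enumerate}
In particular, for $k\in\{2,3,4,6\}$ the space $G/T$ contains a torus with a Toda frame if and only if no node is noncompact.
\end{theorem}

\begin{proof}
The involution $\Theta$ is unitary for the norm $|X|^2=-\kappa(X,\Theta\bar X)$, and $m_{\pi(j)}=m_j$. Since the fixed nodes are compact, we can choose $A_j\in\g^{\alpha_j}$ with $\Theta A_j=A_{\pi(j)}$ and $|A_j|^2=m_j$. Then $A=\sum A_j$ is cyclic and lies in $\fk^\C$, and $\bar A=\sum\Theta\bar A_j$ with $\Theta\bar A_j\in\g^{-\alpha_j}$. For scalars $c_j$ we get
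\[
\Bigl[\sum c_jA_j,\bar A\Bigr]=-\sum c_jm_j\alpha_j^\sharp,
\]
so the centraliser of $\bar A$ in $\g_1$ is exactly $\C A$. Cyclic elements are regular semisimple \cite{Kos}. Hence the centraliser $\fb$ of $A$ in $\fk$ is abelian. It contains the real and imaginary parts of $A$, so it is maximal abelian, and it is $\sigma$-stable. We have $\fb^\C\cap\g_1=\C A$, and $A$ defines a vacuum for any $z$.

Any primitive frame with $\Phi=\Ad_{\exp\Omega}W$, where $W$ is cyclic and $\Omega$ takes values in $i\ft$, is a Toda frame. Indeed the coefficient of $\lambda$ in the flatness condition gives $[\Omega_\bz+\varphi_0(\partial_\bz),\Phi]=0$. So $\varphi_0(\partial_\bz)=-\Omega_\bz$, and conjugating gives \eqref{eq:toda}.

(a) Choose $z$ with $z(\Z^2)=\Lambda$ and apply Theorem~\ref{thm:general}(b), with $W=\rho A$. By Sard's theorem the map $\theta\mapsto(F_\theta(x_1)^{-1}F_\theta(x_\nu))_{\nu\ge2}$ is injective on some submanifold of dimension $(N-1)\dim G$. Its value is determined by $\Omega$, so the corresponding fields are distinct.

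(b) The $k$th cyclotomic polynomial has only the roots $\omega^{\pm1}$. Evaluated at $\sigma$, its kernel on $\fb$ is therefore $\{zA+\overline{zA}:z\in\C\}$. As $\sigma$ preserves the lattice $\ker(\exp:\fb\to B)$, this subspace is rational. Hence the Toda frame $\exp(zA+\overline{zA})$ is doubly periodic.

(c) If $k>2$ then $A$ and $\bar A$ are independent and so span $\fb^\C$. Thus \eqref{eq:plane} holds, and we have an open family of vacua with $A_L=A$. If $k=2$ then $\fb^\C=\C A$, and the family in the proof of Theorem~\ref{thm:main} has $A_L\in\C^*A$. In both cases Theorem~\ref{thm:general}(a) applies.

The last statement follows from (b) and Theorem~\ref{thm:obstruction}, since $E_6$ and $E_7$ have Coxeter numbers $12$ and $18$.
\end{proof}

\end{document}
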